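\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\e{\mathbf{e}}
\def\Sym{\operatorname{Sym}}
\def\qed{\hfill$\square$\medskip}

\title{{\bf Nine compatible elliptic Poisson brackets from a traceless $2\times2$ matrix}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Odesskii and Wolf that the elliptic Poisson bracket in $n$ variables belongs to a nine-dimensional linear space of quadratic Poisson brackets. For all $n$ the brackets are given by one formula, linear in a traceless polynomial $2\times2$ matrix. The Jacobi identity holds because the square of this matrix is a scalar polynomial of degree at most four.
\end{abstract}

\tableofcontents

\section{Introduction}

Poisson brackets on a vector space are called compatible when all their linear combinations satisfy the Jacobi identity. Families of this kind underlie the bihamiltonian approach to integrability \cite{magri}. We consider quadratic brackets, for which the bracket of two linear forms is a quadratic form.

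An important example comes from the Feigin--Odesskii algebra $Q_n(\tau,\eta)$, $n\ge3$, see \cite{FO,survey}. It has generators $t_i$, $i\in\Z/n\Z$, and relations
\begin{equation}\label{rel}
\sum_{\alpha\in\Z/n\Z}\frac{t_{j-\alpha}\,t_{i+\alpha}}{\theta_{j-i-\alpha}(-\eta)\,\theta_\alpha(\eta)}=0,\qquad i\ne j,
\end{equation}
with theta functions as in the Appendix. The generators commute in the limit $\eta\to0$, and $\{t_i,t_j\}=\lim_{\eta\to0}[t_i,t_j]/\eta$ defines the quadratic Poisson algebra $q_n(\tau)$. Odesskii \cite{three} included it in a family of three compatible brackets. Odesskii and Wolf \cite{OW} raised the number to nine.

\medskip
{\bf Theorem.} {\it For every $n\ge3$ there are nine linearly independent, pairwise compatible quadratic Poisson brackets in $n$ variables whose generic linear combination is isomorphic to $q_n(\tau)$ for some $\tau$. Every $\tau$ occurs.}
\medskip

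The isomorphism is a linear change of variables. As usual, the bracket of $q_n(\tau)$ is taken up to a nonzero factor, which amounts to rescaling $\eta$.

We know of two earlier proofs. In \cite{OW} the brackets are defined on spaces of functions on a plane curve, by different formulas for even and odd $n$. The Jacobi identity comes from uniformizing the curve. Linearity in the coefficients of the curve is the delicate point, since the multiplication of functions itself depends on them, and it is verified by computation in six cases. Hua and Polishchuk \cite{HP} obtain the induced brackets on $\mathbb P^{n-1}$ from shifted Poisson structures on derived moduli stacks, applied to anticanonical divisors of a Hirzebruch surface. They also prove linear independence, and they recover the formulas of \cite{OW} by computing Massey products with Szeg\H{o} kernels. A general theorem lifting such families to $\C^n$ is proved in \cite{PR}.

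Here the parameter is a traceless polynomial $2\times2$ matrix $A$, and the bracket is defined on a fixed space of polynomial vectors. It is linear in $A$ by its very definition, and the parity of $n$ plays no role. The Jacobi identity reduces to one commutator. A curve is needed only to recognize $q_n(\tau)$, and there a uniqueness lemma lets us compare just the leading terms of two differential operators.

Several ingredients are borrowed. Our formula is a matrix version of those in \cite{three,OW}, and it gives exactly the brackets of \cite{OW} (Remark 1). The matrices $A$ are the co-Higgs fields on $\mathbb P^1$ studied in \cite{rayan}; for their relation to Poisson structures on ruled surfaces see \cite[\S2.4.2]{pym}. Passing from a matrix to its spectral curve and eigenvector is classical \cite{BNR}. So is deriving the Jacobi identity from the classical Yang--Baxter equation, and elliptic $R$-matrices were realized by operators on functions in \cite{SU,FP}. What we add is the expression of the bracket through $A$ and the resulting proof.

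Section \ref{alg} constructs the nine brackets. Section \ref{fun} identifies their generic combination and so completes the proof. The Conclusion raises two questions. The Appendix fixes the notation for theta functions and derives from (\ref{rel}) the known functional form of $q_n(\tau)$. The formulas for Casimir elements in \cite[\S4]{OW} are not part of the Theorem, and we do not discuss them.

\section{Algebraic construction of the nine brackets}\label{alg}

\subsection{Notation}

Write $n=k+l+2$ with integers $k,l$ such that $\delta=k-l\in\{0,1,2\}$. For even $n$ either choice will do. Then $k\ge1$, $l\ge0$ and
\begin{equation}\label{num}
n=2k+2-\delta=2l+2+\delta.
\end{equation}
Let $e_1,e_2$ be the standard basis of $\C^2$, let $\F=\C[x]e_1\oplus\C[x]e_2$, and put
$$\F_n=\{ue_1+ve_2:\ \deg u\le k,\ \deg v\le l\},$$
$$\A=\left\{A=\begin{pmatrix}a&b\\c&-a\end{pmatrix}:\ \deg a\le2,\ \deg b\le2+\delta,\ \deg c\le2-\delta\right\}.$$
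Thus $\dim\F_n=n$ and $\dim\A=9$. A star marks the coefficient of the highest permitted power of $x$. For instance, $a_*$ is the coefficient of $x^2$ in $a$. For $A\in\A$ the matrix $A^2$ is the scalar
$$R=a^2+bc,\qquad \deg R\le4.$$

We regard elements of $\F^{\otimes m}$ as functions of $x_1,\dots,x_m$ with values in $(\C^2)^{\otimes m}$, and we allow rational functions in intermediate steps. Permutations act on the variables and the tensor factors together. Let $\Sym$ be the sum of all permutations. We identify $S^m\F_n$ with the symmetric tensors by
$$\phi_1\cdots\phi_m=\Sym(\phi_1\otimes\dots\otimes\phi_m),$$
and we write $\phi\wedge\psi=\phi\otimes\psi-\psi\otimes\phi$. An operator with subscript $i$ acts on the $i$th variable and the $i$th factor.

\subsection{The bracket}

For $A\in\A$ set
$$T=2A\frac{d}{dx}+A'-\delta a_*x,\qquad
\lambda_{ij}=\frac{A_i+A_j}{x_i-x_j},\qquad
r_{ij}=n\lambda_{ij}-T_i+T_j,$$
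and define
\begin{equation}\label{br}
\{\phi,\psi\}_A=r_{12}(\phi\wedge\psi),\qquad\phi,\psi\in\F_n.
\end{equation}
Every term is linear in $A$.

\medskip
{\bf Proposition 1.} {\it The expression (\ref{br}) lies in $S^2\F_n$.}

{\bf Proof.} Let $w=\phi\wedge\psi$. Since $r_{21}=-r_{12}$, the function $r_{12}w$ is symmetric. On the diagonal $x_1=x_2$ the value of $w$ is a multiple of $e_1\wedge e_2$, on which $A_1+A_2$ acts as $\operatorname{tr}A=0$. Hence $r_{12}w$ is a polynomial.

By symmetry it remains to show that, in the first tensor factor, its two components are $O(x_1^k)$ and $O(x_1^l)$ as $x_1\to\infty$. These bounds hold for $A_2w$, $T_2w$ and $x_1^{-2}A_1w$. As $1/(x_1-x_2)=1/x_1+O(x_1^{-2})$, we need only consider $(nA_1/x_1-T_1)w$. For $ue_1+ve_2\in\F_n$ the components of $(nA/x-T)(ue_1+ve_2)$ have degrees at most $k+1$ and $l+1$. The coefficients in these degrees are
$$(n-2k-2+\delta)\,u_*\begin{pmatrix}a_*\\c_*\end{pmatrix}
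+(n-2l-2-\delta)\,v_*\begin{pmatrix}b_*\\-a_*\end{pmatrix},$$
and they vanish by (\ref{num}). \qed

Extend (\ref{br}) to the polynomial algebra $S^*\F_n$ by the Leibniz rule.

\medskip
{\bf Proposition 2.} {\it For every $A\in\A$ the bracket $\{\cdot,\cdot\}_A$ is Poisson.}

{\bf Proof.} It suffices to check the Jacobi identity on $\phi,\psi,\chi\in\F_n$. We have $\{\phi,\psi\}=\Sym\, r_{12}(\phi\otimes\psi)$. The Leibniz rule gives $\{\xi,\chi\}=\frac12\Sym\,(r_{13}+r_{23})(\xi\otimes\chi)$ for $\xi\in S^2\F_n$. Since $r_{13}+r_{23}$ commutes with the transposition $(12)$,
$$\{\{\phi,\psi\},\chi\}=\Sym\,(r_{23}-r_{31})\,r_{12}\,(\phi\otimes\psi\otimes\chi).$$
So the cyclic sum over $\phi,\psi,\chi$ is $\Sym\,Y(\phi\otimes\psi\otimes\chi)$, where $Y=\sum_{\rm cyc}[r_{23},r_{12}]$ is summed over cyclic permutations of $1,2,3$. The $\lambda_{ij}$ commute with each other, and so do the $T_i$. Therefore $[r_{23},r_{12}]=-n[T_2,\lambda_{12}+\lambda_{23}]$, and
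$$Y=-n\sum_{\rm cyc}[T_1+T_2,\lambda_{12}].$$
Now $[T,A]=AA'+A'A=R'$, and $[T,f]=2f'A$ for a scalar function $f$. Also $(A_1-A_2)(A_1+A_2)=R(x_1)-R(x_2)$. Hence
$$[T_1+T_2,\lambda_{12}]
=\frac{R'(x_1)+R'(x_2)}{x_1-x_2}-2\,\frac{R(x_1)-R(x_2)}{(x_1-x_2)^2}
=\frac{R''(x_1)-R''(x_2)}{6}.$$
The last equality holds because $\deg R\le4$: both sides are $0$ for $R=1,x,x^2$, they are $x_1-x_2$ for $R=x^3$, and they are $2(x_1^2-x_2^2)$ for $R=x^4$. The cyclic sum of the right-hand side is zero, so $Y=0$. \qed

{\bf Proposition 3.} {\it The linear map $A\mapsto\{\cdot,\cdot\}_A$ is injective. Thus any basis of $\A$ gives nine linearly independent, pairwise compatible quadratic Poisson brackets.}

{\bf Proof.} Suppose that the bracket of $A$ is zero. On the diagonal $x_1=x_2=x$,
$$\{e_1,xe_1\}_A=(2-n)(Ae_1\otimes e_1+e_1\otimes Ae_1),$$
so $a=c=0$. Then for $f=1$ and $f=x$ we have, again on the diagonal,
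$$\{fe_1,e_2\}_A=\bigl(nf'b+(2-n)fb'\bigr)\,e_1\otimes e_1.$$
The first choice gives $b'=0$, and the second gives $b=0$. \qed

{\bf Remark 1.} To recover the formulas of \cite{OW}, consider the algebra with generators $f,g$ and relation $c(f)g^2=P(f)+Q(f)g$, where $\deg P\le2+\delta$ and $Q=\beta_0+\beta_1f+\beta_2f^2$. Take $\delta=2$, $c=1$ for even $n$, and $\delta=1$, $c=f+c_0$ for odd $n$. Identify this algebra with $\F$ by $x=f$, $e_1=1$, $e_2=g$. Multiplication by $cg-Q/2$ has the matrix
$$A=\begin{pmatrix}-Q/2&P\\c&Q/2\end{pmatrix},$$
so $\lambda_{12}$ is the kernel $\lambda_{ev}$ or $\lambda_{od}$ of \cite{OW}. The derivation used there is $Df=2cg-Q$, $Dg=P'+Q'g-c'g^2$. One has
$$T=D-\tfrac12\beta_1\quad(n\text{ even}),\qquad
T=D+g-\tfrac12\beta_2f-\tfrac12\beta_1\quad(n\text{ odd}),$$
since the two sides agree on $1$ and $g$ and have the same commutator $2A$ with $f$. The constant cancels in $T_2-T_1$. Hence (\ref{br}) is precisely the bracket of Propositions 1 and 1$'$ of \cite{OW}, and the nine brackets listed there correspond to a basis of $\A$.

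\section{Functional description of the generic bracket}\label{fun}

\subsection{A characterization of the elliptic bracket}

Let $\Gamma=\Z+\Z\tau$, and let $\Theta_n$ be the space of theta functions of order $n$ (see the Appendix). Identify $t_i$ with $\theta_i\in\Theta_n$, and regard elements of $\Theta_n\otimes\Theta_n$ as functions of $z_1,z_2$. The bracket of $q_n(\tau)$ then has the form
\begin{equation}\label{ell}
\{\phi,\psi\}=2(\partial_{z_2}-\partial_{z_1}+\rho)(\phi\wedge\psi),\qquad\phi,\psi\in\Theta_n,
\end{equation}
with a meromorphic function $\rho(z_1,z_2)$. This is the functional realization of Feigin and Odesskii, see \cite[\S2]{survey}; a proof is included in the Appendix. By the next statement we do not need to know $\rho$.

\medskip
{\bf Proposition 4.} {\it Let $s\in\C$ and let $H(z_1,z_2)$ be meromorphic. If the operator $s(\partial_{z_2}-\partial_{z_1})+H$ maps $\Lambda^2\Theta_n$ to $S^2\Theta_n$, then it is $s/2$ times the operator in (\ref{ell}).}

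{\bf Proof.} Multiplication by $\mu=H-s\rho$ maps $\Lambda^2\Theta_n$ to $S^2\Theta_n$. So $\mu$ is antisymmetric, and elliptic in each variable. Fix a generic point $p$, and fix $\psi\in\Theta_n$ with $\psi(p)=1$. If $\phi\in\Theta_n$ vanishes at $p$, then $(\phi\wedge\psi)(z,p)=\phi(z)$, so $\mu(z,p)\phi(z)$ is entire. The other $n-1\ge2$ zeros of $\phi$ are constrained only by their sum, and can be chosen to avoid any given point. Thus the elliptic function $\mu(z,p)$ has at most a simple pole at $p$ and no other pole, and so it is constant. Hence $\mu$ does not depend on $z_1$. Being antisymmetric, it is zero. \qed

\subsection{The spectral curve}

Call $A\in\A$ {\it generic} if $R$ has four distinct roots, and $c$ has $2-\delta$ distinct roots, is nonzero, and is coprime to $a$. These conditions are Zariski open. The smooth compact curve $E$ given by $y^2=R(x)$ then has genus one.

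Every quartic $R$ with distinct roots, and hence every elliptic curve, arises in this way. Indeed, take $c$ of degree $2-\delta$, with simple roots and coprime to $R$. Choose $a$ of degree at most $2$ with $a^2=R$ at the roots of $c$, and put $b=(R-a^2)/c$. The Theorem therefore follows from Proposition 3 and the next statement.

\medskip
{\bf Proposition 5.} {\it If $A$ is generic and $E\cong\C/\Gamma$, then there is a linear isomorphism $\F_n\to\Theta_n$ taking $\{\cdot,\cdot\}_A$ to a nonzero multiple of the bracket of $q_n(\tau)$.}

{\bf Proof.} Put $g=(y-a)/c$, so that $(1,g)A=y\,(1,g)$. The finite poles of $g$ are simple and lie at the $2-\delta$ points where $c=0$, $y=-a$. At the two points over $x=\infty$ it has poles of order at most $\delta$. Let $\Delta$ be the sum of the former points and $k$ times the latter. Then $\deg\Delta=n$ by (\ref{num}), and the poles of $u+vg$ are bounded by $\Delta$ for all $ue_1+ve_2\in\F_n$.

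After translating the coordinate $z$ on $\C/\Gamma$ we may assume that $\Delta$ is the zero divisor of some $\vartheta\in\Theta_n$. Consider the row vector $\omega=\vartheta\cdot(1,g)$. The map $\phi\mapsto\omega\phi$ sends $\F_n$ to $\Theta_n$. It is injective because $g\notin\C(x)$, so it is an isomorphism.

This map turns $A$ into multiplication by $y$. To see what becomes of $T$, differentiate $\omega A=y\omega$ with respect to $x$. We get $\omega A'=y'\omega-\omega'(A-y)$, whence
$$\omega T\phi=2y(\omega\phi)'+(y'-\delta a_*x)\,\omega\phi-\omega'(A+y)\phi.$$
Since $(A+y)(A-y)=0$, the row $\omega'(A+y)$ lies in the left kernel of $A-y$, which is spanned by $\omega$. Since $dx/y$ is a holomorphic differential on $E$, we have $2y\,d/dx=s\,\partial_z$ with a constant $s\ne0$. So $T$ turns into $s\,\partial_z+h(z)$ for some meromorphic $h$, and $r_{12}$ turns into $s(\partial_{z_2}-\partial_{z_1})+H$ for some meromorphic $H$. By Proposition 1 this operator maps $\Lambda^2\Theta_n$ to $S^2\Theta_n$. Proposition 4 finishes the proof. \qed

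\section{Conclusion}

In this description the number nine counts the coefficients of $A$, and compatibility comes from the bound $\deg\det A\le4$. For odd $n\ge5$ the induced family on $\mathbb P^{n-1}$ is known to be maximal \cite{MP}. Other compatible families have been constructed geometrically, which suggests two questions.
\begin{itemize}
\item Can the ten compatible brackets on $\mathbb P^5$ \cite{HP,NP} be obtained by a similar commutator computation?
\item Is there a formula like (\ref{br}), visibly linear in its parameters, for the families containing the more general brackets $q_{n,k}$ found in \cite{HP,PR}?
\end{itemize}

\section*{Appendix: Theta functions and the bracket of $q_n(\tau)$}
\addcontentsline{toc}{section}{Appendix: Theta functions and the bracket of $q_n(\tau)$}

Let $\operatorname{Im}\tau>0$ and $\e(z)=\exp(2\pi\sqrt{-1}\,z)$. The space $\Theta_n$ consists of the entire functions with
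$$\phi(z+1)=\phi(z),\qquad\phi(z+\tau)=-\e(-nz)\phi(z).$$
We use the following classical facts, see \cite[Appendix A]{survey}. The dimension of $\Theta_n$ is $n$. The zero divisors of its nonzero elements are exactly the effective divisors of degree $n$ on $\C/\Gamma$ with sum $(n-1)/2$. It has a basis $\theta_\alpha$, $\alpha\in\Z/n\Z$, such that
\begin{equation}\label{shift}
\theta_\alpha(z+1/n)=\e(\alpha/n)\,\theta_\alpha(z),\qquad
\theta_\alpha(z+\tau/n)=C\,\e(-z)\,\theta_{\alpha+1}(z),
\end{equation}
where $C\neq0$ does not depend on $\alpha$ or $z$. The zeros of $\theta_\alpha$ are simple and form the set $-\alpha\tau/n+\frac1n\Z+\tau\Z$. We write $\theta$ for a nonzero element of $\Theta_1$.

\medskip
{\bf Proof of (\ref{ell}).} Fix $i\ne j$, and put
$$d=j-i,\qquad N_\alpha(\eta)=\frac{\theta_d(0)\,\theta_0'(0)}{\theta_{d-\alpha}(-\eta)\,\theta_\alpha(\eta)}=N_{d-\alpha}(-\eta).$$
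At $\eta=0$ the polar parts of $N_0$ and $N_d$ are $1/\eta$ and $-1/\eta$, and the other $N_\alpha$ are regular. Let $\nu_\alpha=\nu_{d-\alpha}$ be the constant term of $N_\alpha$. Relation (\ref{rel}) reads $\sum_\alpha N_\alpha t_{j-\alpha}t_{i+\alpha}=0$. Expanding it in $\eta$ gives
\begin{equation}\label{lim}
\{t_i,t_j\}=\sum_\alpha\nu_\alpha\,t_{j-\alpha}t_{i+\alpha}
=2\sum_\alpha\nu_\alpha\,\theta_{j-\alpha}(z_1)\,\theta_{i+\alpha}(z_2).
\end{equation}
For $z_1-z_2\notin\Gamma$ define $K$, $\rho$ and $\Phi_\alpha$ by
$$K(\eta)=\frac{n\,\theta'(0)\,\theta(n\eta+z_1-z_2)}{\theta(n\eta)\,\theta(z_1-z_2)}=\frac1\eta+\rho(z_1,z_2)+O(\eta),$$
$$\Phi_\alpha(\eta)=K(\eta)\,N_\alpha(\eta)\,\theta_{j-\alpha}(z_1-\eta)\,\theta_{i+\alpha}(z_2+\eta).$$
The function $K$ has period $1/n$, and $K(\eta+\tau/n)=\e(z_2-z_1)K(\eta)$. Together with (\ref{shift}) this gives $\Phi_\alpha(\eta+1/n)=\Phi_\alpha(\eta)$ and $\Phi_\alpha(\eta+\tau/n)=\Phi_{\alpha+1}(\eta)$. So $\Phi_0$ is elliptic with periods $1/n$ and $\tau$, and modulo these periods its poles are among the points $\alpha\tau/n$. The sum of its residues vanishes:
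$$0=\sum_\alpha\operatorname*{Res}_{\eta=0}\Phi_\alpha
=\sum_\alpha\nu_\alpha\,\theta_{j-\alpha}(z_1)\,\theta_{i+\alpha}(z_2)
-(\partial_{z_2}-\partial_{z_1}+\rho)(\theta_i\wedge\theta_j).$$
Here the last term comes from the double poles of $\Phi_0$ and $\Phi_d$. Comparison with (\ref{lim}) proves (\ref{ell}). \qed

\end{document}
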